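\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cr}{Cr}
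\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Positivity of the Tutte quasi-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $q$-constituent of the Tutte quasi-polynomial has nonnegative coefficients for all integer matrices if and only if $q$ is a power of a prime. More generally, we determine exactly when the positivity theorem for the arithmetic Tutte polynomial survives the replacement of the circle by another abelian group. Whenever it does, we interpret the coefficients by means of $p$-adic activities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the signs of the coefficients of the \emph{Tutte quasi-polynomial}. Let $\LL=(g_e)_{e\in E}$ be a finite list in a finitely generated abelian group $G$, and for $A\subseteq E$ let $G_A$ be the torsion subgroup of $G/\langle g_e:e\in A\rangle$. Given an abelian group $H$ with finitely many elements of each finite order, set
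\[
T^H_\LL(x,y):=\sum_{A\subseteq E}|\Hom(G_A,H)|\,(x-1)^{\rk(E)-\rk(A)}(y-1)^{|A|-\rk(A)}.
\]
This family of polynomials, defined by Liu, Tran and Yoshinaga \cite{LTY}, contains:
\begin{itemize}
\item the Tutte polynomial $T_\LL$, for $H=0$;
\item the arithmetic Tutte polynomial $M_\LL$ of Moci \cite{Mo}, for $H=\RR/\ZZ$;
\item the constituents $T^q_\LL$ of the Tutte quasi-polynomial of Br\"and\'en and Moci \cite{BM}, for $H=\ZZ_q:=\ZZ/q\ZZ$.
\end{itemize}
For finite $H$, the multivariate version of $T^H_\LL$ gives the partition function of the Potts model with spins in $H$, see \cite[Theorem 7.4]{BM}. The constituents also encode weight enumerators of codes over $\ZZ_q$, see \cite{INS}.

The coefficients of $T_\LL$ count bases by their activities \cite{Cr}, and those of $M_\LL$ are nonnegative too \cite{Mo,DM}. Br\"and\'en and Moci proved nonnegativity for all \emph{pseudo-arithmetic matroids}, and gave a multivariate formula and a geometric interpretation of the coefficients \cite[Theorems 4.5, 4.6 and 6.3]{BM}. Their result covers the two extreme constituents, $T_\LL$ and $M_\LL$. Liu, Tran and Yoshinaga \cite[Section 8]{LTY} extended it to divisible $H$, and to lists made only of loops or only of coloops. They also found an example with a negative coefficient. As far as we know, the other cases have remained open, even for $H=\ZZ_2$ and $G=\ZZ^d$.

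Here we give a necessary and sufficient condition. Call a prime $p$ \emph{critical} for an abelian group if the group has a nontrivial finite cyclic direct summand of $p$-power order. Our main result (Theorem \ref{main}) says that, for a finite abelian group $\Gamma$, the following are equivalent:
\begin{itemize}
\item $T^H_\LL$ has nonnegative coefficients for every $d$ and every list $\LL$ in $\ZZ^d\oplus\Gamma$;
\item $H$ has no critical prime, or it has exactly one and this prime does not divide $|\Gamma|$.
\end{itemize}
The theorem also gives the exact condition for lists with a prescribed period. In particular, the $q$-constituents of all integer matrices have nonnegative coefficients if and only if $q$ is a power of a prime. When the condition fails, every point of $[0,1)^2$ is a negative point of some $T^H_\LL$. For finite $H$ we obtain the answer for each individual group $G$ (Theorem \ref{finite}). Here rank two is an exception: positivity holds in $\ZZ^2$ for every $H$.

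In the positive case we prove a multivariate Crapo formula (Theorem \ref{crapo}), which extends the geometric interpretation of \cite{BM} and shows what the coefficients count. It follows that for an integer matrix the quasi-polynomial interpolates \emph{coefficient by coefficient},
\[
T_\LL\preceq T^p_\LL\preceq T^{p^2}_\LL\preceq\cdots\preceq M_\LL ,
\]
and that all constituents of all root systems have nonnegative coefficients (Corollaries \ref{chain} and \ref{roots}). We also prove a version for arbitrary pseudo-arithmetic matroids, which contains the positivity theorem of \cite{BM} as the case $H=0$ (Theorem \ref{pseudo}).

By the second part of \cite[Theorem 4.5]{BM}, positivity cannot go beyond pseudo-arithmetic matroids within a class closed under deletion and contraction. Accordingly, some of the minors of our lists do have negative coefficients, and the order of deletion and contraction matters. We keep the method of \cite{BM}, which is to partition $2^E$ into molecules. However, we let the arithmetic of the list choose the partition, by always branching on an element that is least divisible by $p$. This combines the computation trees of Gordon and McMahon \cite{GM} with the usual pivoting rule for the Smith normal form.

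\section{Multiplicities and critical primes}

We write $X_t$ for the torsion subgroup of an abelian group $X$, $X_p$ for its $p$-primary part, and $X[n]$ for the subgroup killed by $n$. The $p$-adic valuation is $\val_p$, and $1$ counts as a power of any prime. For polynomials, $f\preceq g$ means that $g-f$ has nonnegative coefficients.

Throughout, $H$ is an abelian group such that $H[n]$ is finite for all $n\geq1$. For a list $\LL$ in $G$ we put $\LL_A:=(g_e)_{e\in A}$, and we denote by $\MM_\LL$ the matroid on $E$ in which $\rk(A)$ is the rank of $\langle\LL_A\rangle$. Let
\[
m_H(A):=|\Hom(G_A,H)|,\qquad
Z^H_\LL(t,\vv):=\sum_{A\subseteq E}m_H(A)\,t^{-\rk(A)}\,\vv^A,
\]
where $\vv^A=\prod_{e\in A}v_e$. Then
\begin{equation}\label{ZtoT}
T^H_\LL(x,y)=(x-1)^{\rk(E)}Z^H_\LL\big((x-1)(y-1),\,y-1\big).
\end{equation}
A positive integer $N$ is a \emph{period} of $\LL$ if $NG_A=0$ for all $A\subseteq E$. In this case $T^H_\LL=T^{H[N]}_\LL$, so $T^q_\LL$ depends only on $\gcd(q,N)$.

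Since $H[p]$ is finite, a standard structure theorem \cite[Theorem 25.1]{Fu} gives
\[
H_p\cong\ZZ(p^\infty)^k\oplus\ZZ_{p^{a_1}}\oplus\cdots\oplus\ZZ_{p^{a_s}},\qquad a_i\geq1,
\]
where $\ZZ(p^\infty)$ is the Pr\"ufer group. The prime $p$ is \emph{critical} if $s\geq1$, and \emph{$N$-critical} if $a_i<\val_p(N)$ for some $i$. Let $\Cr(H)$ and $\Cr_N(H)$ be the sets of such primes. Thus $\Cr(\RR/\ZZ)=\emptyset$, the set $\Cr(G)$ consists of the primes dividing $|G_t|$, and
\[
\Cr_N(\ZZ_q)=\{p:0<\val_p(q)<\val_p(N)\}.
\]
We say that $(G,H,N)$ is \emph{admissible} if
\begin{equation}\label{adm}
|\Cr_N(H)|\leq1\qquad\text{and}\qquad\Cr_N(H)\cap\Cr_N(G)=\emptyset .
\end{equation}

Following \cite{BM}, an interval $[R,S]$ of $2^E$ is a \emph{molecule} of a matroid if $S=R\sqcup F\sqcup T$ and $\rk(A)=\rk(R)+|A\cap F|$ for all $A\in[R,S]$. To a molecule of $\MM_\LL$ we attach the groups
\begin{align*}
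\PP^H(R,F)&:=\Big\{\psi\in H^F:\ \sum_{e\in F}g_e\otimes\psi(e)=0\text{ in }\big(G/\langle\LL_R\rangle\big)\otimes H\Big\},\\
\CT^H(R)&:=\Hom(G_R,H).
\end{align*}
For $e\in T$ the class of $g_e$ lies in $G_R$, so $\sigma(g_e)$ makes sense for $\sigma\in\CT^H(R)$. Let $\iota(\psi)$ be the number of $e\in F$ with $\psi(e)=0$, and $\eta(\sigma)$ the number of $e\in T$ with $\sigma(g_e)=0$. The elements of $\FF_H(A):=\ker(H^A\to G\otimes H)$ are the \emph{$H$-flows} on $A$. By right exactness of the tensor product, restriction to $F$ maps $\FF_H(R\cup F)$ onto $\PP^H(R,F)$, with kernel $\FF_H(R)$.

The next lemma treats coloops and loops separately. It is a multivariate form of the two special cases settled in \cite{LTY}.

\begin{lemma}\label{onesided}
If $[R,R\cup F\cup T]$ is a molecule of $\MM_\LL$, then
\begin{align}
\sum_{K\subseteq F}m_H(R\cup K)\,\vv^{F\setminus K}&=m_H(R)\sum_{\psi\in\PP^H(R,F)}\ \prod_{e\in F,\ \psi(e)=0}(v_e+1),\label{coloops}\\
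\sum_{L\subseteq T}m_H(R\cup L)\,\vv^{L}&=\sum_{\sigma\in\CT^H(R)}\ \prod_{e\in T,\ \sigma(g_e)=0}(v_e+1).\label{loops}
\end{align}
\end{lemma}

\begin{proof}
For finitely generated $X$ we have $|\Tor(X,H)|=|\Hom(X_t,H)|$, as one checks on cyclic groups. Let $G':=G/\langle\LL_R\rangle$ and $K\subseteq F$. The map $\ZZ^K\to G'$ given by $\LL_K$ is injective, so there is an exact sequence
\[
0\to\Tor(G',H)\to\Tor\big(G/\langle\LL_{R\cup K}\rangle,H\big)\to H^K\to G'\otimes H .
\]
Hence $m_H(R\cup K)/m_H(R)$ is the number of $\psi\in\PP^H(R,F)$ that vanish on $F\setminus K$, which is \eqref{coloops}. For $L\subseteq T$, the group $G_{R\cup L}$ is the quotient of $G_R$ by the classes of the $g_e$, $e\in L$. So $m_H(R\cup L)$ counts the $\sigma\in\CT^H(R)$ that vanish on these classes, which is \eqref{loops}.
\end{proof}

\section{Deletion and contraction at a prime}\label{trees}

Let $\MM$ be a matroid on $E$, with set of bases $\BB$. A \emph{computation tree} is a binary tree whose nodes are pairs $(R,S)$, with $R\subseteq S$, $R$ independent and $S$ spanning. It is grown from the root $(\emptyset,E)$ as follows. An element of $S\setminus R$ is \emph{proper} at $(R,S)$ if it is neither a loop nor a coloop of the minor $(\MM|S)/R$. If there are no proper elements, the node is a leaf. Otherwise one chooses a proper element $e$, the \emph{pivot}, and the children are $(R\cup\{e\},S)$ and $(R,S\setminus\{e\})$. A loop or coloop at a node remains one at all its descendants.

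At each step the interval $[R,S]$ is cut in two, so the intervals of the leaves partition $2^E$. At a leaf, $[R,S]$ is a molecule, with $F$ the set of coloops and $T$ the set of loops, and $B=R\cup F$ is the only basis in it. Writing $I(B):=F$ and $E(B):=T$, we get
\begin{equation}\label{partition}
2^E=\bigsqcup_{B\in\BB}\,[B\setminus I(B),\,B\cup E(B)].
\end{equation}
This generalization of Crapo's partition is due to Gordon and McMahon \cite{GM}, see also \cite{Co}.

Now fix a prime $p$, and let $\OO:=\ZZ_{(p)}$ be the ring of rationals with denominator prime to $p$. Let $\Lambda$ be a free $\OO$-module of finite rank. The \emph{height} of $g\in\Lambda$ is $\sup\{h:g\in p^h\Lambda\}$, which is $\infty$ for $g=0$. If $\sat(g_1,\dots,g_j)$ denotes the intersection of $\Lambda$ with the rational span of $g_1,\dots,g_j$, then $\Lambda/\sat(g_1,\dots,g_j)$ is again free.

In the next two lemmas $q$ is either $0$ or a power of $p$. The second case is only needed in Section \ref{pseudosec}.

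\begin{lemma}\label{elim}
Let $g_1,\dots,g_n\in\Lambda$. Suppose that, for every $j$, the vector $g_j$ has the least height among $g_j,\dots,g_n$ in $\Lambda/\sat(g_1,\dots,g_{j-1})$. If $\sum_jc_jg_j\in q\Lambda$ for some $c_j\in\OO$, at least one of which is a unit, then
\[
g_n\in\OO g_1+\cdots+\OO g_{n-1}+q\Lambda .
\]
\end{lemma}

\begin{proof}
We use induction on $n$. If $g_1\in q\Lambda$, then all the $g_j$ lie in $q\Lambda$ and we are done. Otherwise $g_1=p^hw$, where $q\in p^{h+1}\OO$ and $\Lambda=\OO w\oplus\Lambda'$ for some $\Lambda'$. Since every $g_j$ lies in $p^h\Lambda$, we may write
\[
g_j=a_jg_1+g_j',\qquad a_j\in\OO,\quad g_j'\in\Lambda'\qquad(j\geq2).
\]
The $w$-coordinate of the relation shows that $c_1+\sum_{j\geq2}c_ja_j$ is not a unit. Hence $c_1$ cannot be the only unit among the $c_j$, and in particular $n\geq2$. The $\Lambda'$-component of the relation is $\sum_{j\geq2}c_jg_j'\in q\Lambda'$. So $g_2',\dots,g_n'$ satisfy the hypotheses in $\Lambda'\cong\Lambda/\sat(g_1)$, and $g_n'\in\OO g_2'+\cdots+\OO g_{n-1}'+q\Lambda'$. The claim follows because $g_j-g_j'\in\OO g_1$.
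\end{proof}

Given $\MM$ and a list $(g_e)_{e\in E}$ in $\Lambda$, the \emph{$p$-tree} is the computation tree of $\MM$ in which the pivot at $(R,S)$ is a proper element of least height in $\Lambda/\sat(g_e:e\in R)$. Ties are broken by a fixed order on $E$.

\begin{lemma}\label{leaf}
Suppose that for each circuit $C$ of $\MM$ there is a relation $\sum_{e\in C}c_eg_e\in q\Lambda$ with $c_e\in\OO$, at least one of them a unit. If $(R,R\cup F\cup T)$ is a leaf of the $p$-tree and $f\in T$, then
\[
g_f\in\sum_{e\in R}\OO g_e+q\Lambda .
\]
\end{lemma}

\begin{proof}
List $R=\{r_1,\dots,r_k\}$ in the order in which its elements were contracted. Let $i\geq0$ be least such that $f$ lies in the closure of $\{r_1,\dots,r_i\}$. For $j\leq i$, consider the ancestor of the leaf at which $r_j$ was the pivot. Its contracted set is $\{r_1,\dots,r_{j-1}\}$. The elements $r_{j+1},\dots,r_i$ are proper there, since they become pivots later. So is $f$: it is not a loop by the choice of $i$, and it is not a coloop because it ends as a loop. Thus $g_{r_1},\dots,g_{r_i},g_f$ satisfy the condition on heights in Lemma \ref{elim}. The set $\{r_1,\dots,r_i,f\}$ contains a circuit, which supplies the relation.
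\end{proof}

The \emph{$p$-tree of a list} $\LL$ in $G$ is obtained by taking $\MM=\MM_\LL$ and $\Lambda=(G/G_t)\otimes\OO$. Here the hypothesis of Lemma \ref{leaf} holds with $q=0$, since any nontrivial linear relation can be divided by a suitable power of $p$. Clearing denominators, we find that at every leaf
\begin{equation}\label{key}
\text{for each }f\in T\text{ there is an integer }n\text{ prime to }p\text{ with }ng_f\in\langle\LL_R\rangle+G_t .
\end{equation}

\begin{remark}
The height of a proper element $e$ at $(R,S)$ equals $\val_p(|G_{R\cup\{e\}}|/|G_R|)$. So the $p$-tree depends only on the arithmetic matroid of $\LL$ and on the order of $E$.
\end{remark}

\section{Positivity and a $p$-adic version of Crapo's formula}

The proof of the geometric interpretation in \cite{BM} rests on the multiplicativity of $|G_A|$ on molecules, which is axiom (A2) there. The function $m_H$ does not satisfy this axiom. We show that it does so on the molecules that we need.

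\begin{proposition}\label{split}
Let $\LL$ be a list in $G$ with period $N$. Suppose that $(G,H,N)$ is admissible and $\Cr_N(H)\subseteq\{p\}$. If $(R,R\cup F\cup T)$ is a leaf of the $p$-tree, then for all $K\subseteq F$ and $L\subseteq T$
\[
m_H(R)\,m_H(R\cup K\cup L)=m_H(R\cup K)\,m_H(R\cup L).
\]
\end{proposition}

\begin{proof}
Put $X_K:=G_{R\cup K}$. The lists $\LL_R$ and $\LL_K$ generate torsion-free subgroups of $G$ and of $G/\langle\LL_R\rangle$ respectively. So the natural maps $G_t\to G_R\to X_K$ are injective, and we treat them as inclusions. Let $Y_L\subseteq G_R$ be generated by the classes of the $g_e$, $e\in L$. Then $G_{R\cup K\cup L}=X_K/Y_L$, and
\[
m_H(R\cup K\cup L)=\prod_{\ell\text{ prime}}\mu_\ell(K,L),\qquad
\mu_\ell(K,L):=\big|\Hom\big((X_K)_\ell/(Y_L)_\ell,\,H\big)\big| .
\]
It is enough to show that each $\mu_\ell$ is a function of $K$ times a function of $L$.

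Let $\ell\notin\Cr_N(H)$. There is a $c\geq0$ such that $|H[\ell^j]|=\ell^{cj}$ whenever $\ell^j$ divides $N$. Therefore $|\Hom(X,H)|=|X|^c$ for each finite $\ell$-group $X$ killed by $N$, and
\[
\mu_\ell(K,L)=|(X_K)_\ell|^c\,|(Y_L)_\ell|^{-c}.
\]

Now let $\ell=p\in\Cr_N(H)$, and put $a:=\val_p(N)$. The group $G_p$ is killed by $p^a$, since $G_t=G_\emptyset$. By admissibility $p\notin\Cr_N(G)$, so $G_p$ is a free, hence injective, module over $\ZZ_{p^a}$. As $(X_K)_p$ is also a $\ZZ_{p^a}$-module, we have $(X_K)_p=G_p\oplus X_K'$ for some $X_K'$. By \eqref{key}, $(Y_L)_p\subseteq G_p$. Hence
\[
\mu_p(K,L)=|\Hom(X_K',H)|\cdot|\Hom(G_p/(Y_L)_p,H)| .\qedhere
\]
\end{proof}

For a basis $B$, with $I(B)$ and $E(B)$ given by the $p$-tree, set
\[
\PP^H_B:=\PP^H(B\setminus I(B),I(B)),\qquad \CT^H_B:=\CT^H(B\setminus I(B)).
\]

\begin{theorem}\label{crapo}
Under the hypotheses of Proposition \ref{split},
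\[
Z^H_\LL(t,\vv)=t^{-\rk(E)}\sum_{B\in\BB}\vv^B
\Bigg(\sum_{\psi\in\PP^H_B}\prod_{\substack{e\in I(B)\\ \psi(e)=0}}\Big(\frac t{v_e}+1\Big)\Bigg)
\Bigg(\sum_{\sigma\in\CT^H_B}\prod_{\substack{e\in E(B)\\ \sigma(g_e)=0}}(v_e+1)\Bigg).
\]
In particular $T^H_\LL$ has nonnegative coefficients, and
\begin{equation}\label{bivariate}
T^H_\LL(x,y)=\sum_{B\in\BB}\Big(\sum_{\psi\in\PP^H_B}x^{\iota(\psi)}\Big)\Big(\sum_{\sigma\in\CT^H_B}y^{\eta(\sigma)}\Big).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{split}, the molecule of $B=R\cup F$ contributes to $Z^H_\LL$ the product
\[
t^{-\rk(E)}\vv^B\Big(\sum_{K\subseteq F}\frac{m_H(R\cup K)}{m_H(R)}\prod_{e\in F\setminus K}\frac t{v_e}\Big)\Big(\sum_{L\subseteq T}m_H(R\cup L)\,\vv^L\Big).
\]
Apply Lemma \ref{onesided} to the two factors and sum over \eqref{partition}. Then \eqref{ZtoT} gives \eqref{bivariate}.
\end{proof}

For $H=\RR/\ZZ$, the group $\PP^H_B$ is the set of lattice points of a half-open parallelepiped, and $\CT^H_B$ is a set of layers of the toric arrangement. In this case the choice of pivots is irrelevant, and \eqref{bivariate} is the formula of \cite[Theorem 6.3]{BM}. For a $p$-group $H$ the formula is simpler.

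\begin{corollary}\label{chain}
Let $\LL$ be a list in $\ZZ^d$ and let $H$ be a finite abelian $p$-group. Then
\[
T^H_\LL(x,y)=\sum_{B\in\BB}y^{|E(B)|}\sum_{\phi\in\FF_H(B)}x^{|\{e\in I(B)\,:\,\phi(e)=0\}|}.
\]
Moreover $T_\LL\preceq T^p_\LL\preceq T^{p^2}_\LL\preceq\cdots\preceq M_\LL$.
\end{corollary}

\begin{proof}
Let $R=B\setminus I(B)$. By \eqref{key}, every $\sigma\in\CT^H_B$ vanishes on all the $g_f$, $f\in E(B)$. So the second factor in \eqref{bivariate} is $m_H(R)y^{|E(B)|}$. The exact sequence in the proof of Lemma \ref{onesided}, for the molecule $[\emptyset,R]$, gives $m_H(R)=|\FF_H(R)|$. This is the size of each fiber of $\FF_H(B)\to\PP^H_B$, which proves the formula.

Formula \eqref{bivariate} holds, with the same tree, for each of the groups $0\subset\ZZ_p\subset\ZZ_{p^2}\subset\cdots\subset\RR/\ZZ$. An inclusion $H'\subseteq H$ induces inclusions $\PP^{H'}_B\subseteq\PP^H_B$ and $\CT^{H'}_B\subseteq\CT^H_B$ that preserve $\iota$ and $\eta$. This gives the inequalities.
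\end{proof}

\begin{example}
Let $g_1=(1,0)$, $g_2=(p,0)$, $g_3=(1,p)$ and $H=\ZZ_p$. The $p$-tree pivots on $1$, and its two leaves contribute $y(x+p-1)$ and $x(x+p-1)$. Had we pivoted on $2$, the contraction would have contributed $xy+(p-1)(x+y-1)$. So $m_H$ is not pseudo-arithmetic, although $T^p_\LL=(x+y)(x+p-1)$ has nonnegative coefficients.
\end{example}

\begin{corollary}\label{roots}
Suppose that a list $\LL$ in $\ZZ^d$ has a period divisible by the square of at most one prime. Then $T^H_\LL\succeq0$ for every $H$. This applies to any list of roots of a reduced crystallographic root system, regarded in the root lattice.
\end{corollary}

\begin{proof}
If $p$ is $N$-critical, then $p^2$ divides $N$. So the first statement follows from Theorem \ref{crapo}. The least periods of the irreducible root systems are $1$, $2$, $6$, $12$ and $60$, see \cite[Corollary 3.2 and Remark 3.3]{KTT}. Hence $N=60$ is always a period.
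\end{proof}

The $q$-constituent of the characteristic quasi-polynomial of a list in $\ZZ^d$ is
\[
\chi^q_\LL(\lambda)=(-1)^{\rk(E)}\lambda^{d-\rk(E)}\,T^q_\LL(1-\lambda,0).
\]
Chen and Wang \cite{CW} compared the unsigned coefficients of these polynomials in powers of $\lambda$; see \cite{CF} for extensions. Corollary \ref{chain} controls the expansion in powers of $1-\lambda$. It shows that the classical zero-free interval of the characteristic polynomial persists.

\begin{corollary}\label{zerofree}
If $\LL$ is a list of nonzero vectors in $\ZZ^d$ and $q$ is a power of a prime, then $\chi^q_\LL$ has no zero in $(0,1)$.
\end{corollary}

\begin{proof}
The matroid has no loops, so $T^q_\LL(x,0)\geq T_\LL(x,0)\geq x^{\rk(E)}>0$ for $x>0$.
\end{proof}

\section{Negative coefficients}

We turn to the converse of Theorem \ref{crapo}, beginning with a small example.

\begin{example}\label{six}
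Let $H$ be finite of order $PQ$, where $P,Q>1$ are coprime, and let $\LL$ consist of the columns of
\[
\begin{pmatrix}P&Q&1&1\\0&0&P&0\\0&0&0&Q\end{pmatrix}.
\]
The columns $1$ and $2$ are parallel, while $3$ and $4$ are coloops. All the groups $G_A$ are cyclic, and their orders are as follows.
\[
\begin{array}{c|cccc}
A\cap\{1,2\}\ \backslash\ A\cap\{3,4\}&\emptyset&\{3\}&\{4\}&\{3,4\}\\\hline
\emptyset&1&1&1&1\\
\{1\}&P&P^2&PQ&P^2Q\\
\{2\}&Q&PQ&Q^2&PQ^2\\
\{1,2\}&1&P&Q&PQ
\end{array}
\]
Here $m_H(A)=\gcd(|G_A|,PQ)$, so that
\begin{align*}
T^H_\LL(x,y)={}&x^2(x-1)+Px(x+Q-1)+Qx(x+P-1)\\
&+(y-1)(x+P-1)(x+Q-1).
\end{align*}
The constant term is $-(P-1)(Q-1)$. For instance, $P=2$ and $Q=3$ give
\[
T^6_\LL(x,y)=x^3+3x^2+4x-2+y(x^2+3x+2).
\]
Thus Corollary \ref{zerofree} fails for $q=6$. This list has period $36$, which is the least possible by Corollary \ref{roots}.
\end{example}

For a general $H$ and a prescribed period we need another construction. Its idea is to add coloops whose nowhere-zero flows are the automorphisms of $H$.

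\begin{lemma}\label{gadget}
Let $H\neq0$ be finite and $b\in H$. Let $k,n,n'$ be positive integers with $\gcd(n,n')=1$. Suppose that $NH=0$ and that $n\ord(b)$ and $n'\ord(b)$ divide $N$. For $\alpha\in\End(H)$ put
\[
\nu_n(\alpha):=|\{h\in H:nh=\alpha(b)\}|,\qquad
\delta(\alpha):=\begin{cases}1&\text{if }\alpha(b)=0,\\0&\text{otherwise.}\end{cases}
\]
Then there are lists $\LL$ in $\ZZ^{d+1}$ and $\LL'$ in $\ZZ^{d}\oplus\ZZ_n$, for some $d$, both with period $N$, such that
\[
T^H_\LL(x,y)=\sum_{\alpha\in\End(H)}x^{k(|\ker\alpha|-1)}\big((x-1)\delta(\alpha)+\nu_n(\alpha)+\nu_{n'}(\alpha)+y-1\big),
\]
\[
T^H_{\LL'}(x,y)=\sum_{\alpha\in\End(H)}x^{k(|\ker\alpha|-1)}\big(\nu_n(\alpha)+y-1\big).
\]
\end{lemma}

\begin{proof}
Let $(w_j)_{j\in J}$ list each nonzero element of $H$ exactly $k$ times, and let $\pi:\ZZ^J\to H$ be the corresponding surjection. Choose a square matrix $U$ whose rows form a basis of $\ker\pi$, and a row vector $\beta$ with $\pi(\beta)=b$. Let $\LL$ be the list of columns of
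\[
\begin{pmatrix}n&n'&-\beta\\0&0&U\end{pmatrix},
\]
labeled by $e$, $e'$ and $J$. Since $U$ is nonsingular, the elements of $J$ are coloops. The elements $e$ and $e'$ are parallel.

Let $\Phi(A)$ be the quotient of $\ZZ^A$ by the rows of the submatrix with columns $A$. A matrix and its transpose have the same elementary divisors, so $G_A\cong\Phi(A)_t$. For $K\subseteq J$ put $W_K:=H/\langle w_j:j\notin K\rangle$. Then
\begin{align*}
\Phi(K)&\cong W_K/\langle b\rangle,\\
\Phi(K\cup\{e\})&\cong(W_K\oplus\ZZ)/\langle(-b,n)\rangle,\\
\Phi(K\cup\{e'\})&\cong(W_K\oplus\ZZ)/\langle(-b,n')\rangle,\\
\Phi(K\cup\{e,e'\})&\cong(W_K\oplus\ZZ^2)/\langle(-b,n,n')\rangle\cong W_K\oplus\ZZ ,
\end{align*}
where the last isomorphism uses $\gcd(n,n')=1$. The first three groups and $W_K$ are finite and killed by $N$, so $N$ is a period.

The homomorphisms $W_K\to H$ are the $\alpha\in\End(H)$ with $\alpha(w_j)=0$ for all $j\notin K$. The values of $m_H$ on the four sets above are the sums of $\delta(\alpha)$, $\nu_n(\alpha)$, $\nu_{n'}(\alpha)$ and $1$ over these $\alpha$. Their weights in $T^H_\LL$ are $(x-1)^{|J\setminus K|}$ times $x-1$, $1$, $1$ and $y-1$. For a fixed $\alpha$, the sum of $(x-1)^{|J\setminus K|}$ over the allowed $K$ is $x^{k(|\ker\alpha|-1)}$. This gives the first formula.

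Let $\LL'$ be the contraction by $e$, that is, the image of the other columns in $\ZZ^{1+|J|}/\langle g_e\rangle\cong\ZZ^{|J|}\oplus\ZZ_n$. Its Tutte polynomial collects the terms with $e\in A$, which gives the second formula.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a finite abelian group and $N$ a positive integer with $N\Gamma=0$. Let $(x_0,y_0)\in[0,1)^2$. The following are equivalent:
\begin{enumerate}
\item $|\Cr_N(H)|\leq1$ and $\Cr_N(H)\cap\Cr_N(\Gamma)=\emptyset$;
\item $T^H_\LL\succeq0$ for every $d$ and every list $\LL$ in $\ZZ^d\oplus\Gamma$ with period $N$;
\item $T^H_\LL(x_0,y_0)\geq0$ for all such lists.
\end{enumerate}
The same equivalence holds with no restriction on the period, if $\Cr_N$ is replaced by $\Cr$.
\end{theorem}

\begin{proof}
Theorem \ref{crapo} shows that (1) implies (2), and (2) clearly implies (3). Suppose that (1) fails. Replacing $H$ by $H[N]$ changes neither $\Cr_N(H)$ nor the polynomials in question. So we may assume that $H$ is finite and $NH=0$. For each $p\in\Cr_N(H)$, choose a generator $z_p$ of a cyclic direct summand of $H$ of order $p^{a_p}$, where $0<a_p<\val_p(N)$.

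\emph{Case 1: $\Cr_N(H)$ contains two primes $p\neq p'$.} Take $b=z_p+z_{p'}$, $n=p$ and $n'=p'$. The hypotheses of Lemma \ref{gadget} hold, and $b\notin nH\cup n'H$. We use the list $\LL$ of the lemma, and put $\Gamma':=\Gamma$.

\emph{Case 2: some $p$ lies in $\Cr_N(H)\cap\Cr_N(\Gamma)$.} Write $\Gamma\cong\ZZ_{p^j}\oplus\Gamma'$ with $0<j<\val_p(N)$. Take
\[
b=p^{\min(j,a_p)-1}z_p,\qquad n=p^j,\qquad n'=1 .
\]
Then $n\ord(b)=p^{\max(j,a_p)+1}$ divides $N$, and $b\notin nH$. We use the list $\LL'$ of the lemma.

Automorphisms of $H$ preserve $nH$ and $n'H$. So in both cases each $\alpha\in\Aut(H)$ contributes exactly $y-1$ to the polynomial. Every other $\alpha$ contributes a polynomial independent of $k$, multiplied by a positive power of $x^k$. Hence the value at $(x_0,y_0)$ tends to
\[
|\Aut(H)|\,(y_0-1)<0\qquad\text{as }k\to\infty .
\]
Adding the direct summand $\Gamma'$ to the ambient group preserves the period $N$ and multiplies the polynomial by $|\Hom(\Gamma',H)|$. Thus (3) fails.

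For the last statement, note that every list has a period and that $\Cr_N\subseteq\Cr$. Conversely, if the condition on $\Cr$ fails, then (1) fails for a sufficiently divisible $N$.
\end{proof}

\begin{corollary}
All integer matrices have $T^q_\LL\succeq0$ if and only if $q$ is a power of a prime. All integer matrices with period $N$ have $T^q_\LL\succeq0$ if and only if at most one prime satisfies $0<\val_p(q)<\val_p(N)$. All lists in all finitely generated abelian groups have $T^H_\LL\succeq0$ if and only if $H_t$ is divisible.
\end{corollary}

\begin{remark}
The square $[0,1)^2$ is the only part of the nonnegative quadrant where negative values can occur. Indeed, on a molecule of \eqref{partition} the set $R\cup K\cup L$ has weight $(x-1)^{|F\setminus K|}(y-1)^{|L|}$. Fixing $L$ and applying \eqref{coloops} to $[R\cup L,R\cup L\cup F]$ shows that $T^H_\LL(x,y+1)\succeq0$ for all $\LL$ and $H$. Fixing $K$ and applying \eqref{loops} shows that $T^H_\LL(x+1,y)\succeq0$.
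\end{remark}

\section{Groups of small rank}

The lists in Lemma \ref{gadget} have large rank. For finite $H$ we now find the answer in each fixed group $G$. The case of rank two depends on a correlation inequality.

Let $H$ be finite. Call $D\subseteq H$ \emph{closed} if $h\in D$ and $\ord(h')\mid\ord(h)$ imply $h'\in D$. We use Harris' inequality \cite{Ha} in the following standard form: two nonincreasing functions of finitely many independent, finitely valued real random variables have nonnegative covariance.

\begin{lemma}\label{corr}
Let $u,u'\in\ZZ^2$ be primitive vectors, and let $D,D'\subseteq H$ be closed. Then
\[
\big|\{\sigma\in\Hom(\ZZ^2,H):\sigma(u)\in D,\ \sigma(u')\in D'\}\big|\geq|D|\,|D'| .
\]
\end{lemma}

\begin{proof}
We may take $u=(1,0)$ and $u'=(c,\Delta)$, with $\gcd(c,\Delta)=1$. For a uniformly random $\sigma$ we have $\sigma(u)=h$ and $\sigma(u')=ch+\Delta h'$, where $h$ and $h'$ are independent and uniform in $H$. Given the coset $C=h+\Delta H$, the elements $\sigma(u)$ and $\sigma(u')$ are independent, and uniform on the cosets $C$ and $cC\in H/\Delta H$.

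Let $o(C)$ be the least order of an element of $C$. Considering one primary component at a time, we see that $C$ meets $H[a]$ if and only if $o(C)$ divides $a$. When it does, $|C\cap H[a]|=|\Delta H\cap H[a]|$. Hence the order of a uniform element of $C$ has the same distribution as $\lcm(o(C),Y)$, where $Y$ is the order of a uniform element of $\Delta H$. Also $o(cC)=o(C)$, because $c$ is invertible on $H/\Delta H$.

Since $D$ and $D'$ are closed, the conditional probabilities of the events $\sigma(u)\in D$ and $\sigma(u')\in D'$ are therefore nonincreasing functions of the numbers $\val_p(o(C))$. These numbers are independent, as they depend on different primary components of $C$. By Harris' inequality the two events occur together with probability at least $|D||D'|/|H|^2$.
\end{proof}

\begin{proposition}\label{ranktwo}
If $\LL$ is a list in $\ZZ^2$, then $T^H_\LL\succeq0$ for every $H$.
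\end{proposition}

\begin{proof}
Replacing $H$ by $H[N]$ for a period $N$, we may assume that $H$ is finite. A zero vector multiplies $T^H_\LL$ by $y$. If $\LL$ has rank one, then adding a vector that completes the primitive direction of $\LL$ to a basis of $\ZZ^2$ multiplies $T^H_\LL$ by $x$. So we may assume that $\LL$ has no zero vectors and has $s\geq2$ parallel classes $E_1,\dots,E_s$. Write $g_e=a_eu_i$ for $e\in E_i$, with $u_i$ primitive, and set
\[
n_i(h):=|\{e\in E_i:a_eh=0\}|,\qquad P_i(y):=\sum_{h\in H}[n_i(h)] .
\]
Here $[n]:=1+y+\cdots+y^{n-1}$, which is the sum of $(y-1)^{|A|-1}$ over the nonempty subsets $A$ of an $n$-set.

If $\emptyset\neq A\subseteq E_i$, then $m_H(A)$ counts the $h\in H$ with $a_eh=0$ for all $e\in A$. These sets contribute $(x-1)P_i$ to $T^H_\LL$. If $A$ has rank two, then $m_H(A)$ counts the $\sigma\in\Hom(\ZZ^2,H)$ that vanish on $\LL_A$. So the sets of rank two for which $E_i$ is the last class met contribute
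\[
\sum_\sigma\big[n_i(\sigma(u_i))\big]\Big[\sum_{j<i}n_j(\sigma(u_j))\Big]
\ \succeq\ \sum_\sigma\big[n_i(\sigma(u_i))\big]\big[n_1(\sigma(u_1))\big]\ \succeq\ P_iP_1
\]
for each $i\geq2$. The last inequality is Lemma \ref{corr}: the coefficient of $y^a$ in $[n_i(h)]$ is the indicator function of the closed set $\{h:n_i(h)>a\}$. Adding the term $(x-1)^2$ of the empty set, we get
\[
T^H_\LL\succeq(x-1+P_1)(x-1+P_2+\cdots+P_s).
\]
Both factors have nonnegative coefficients, since $h=0$ shows that $P_i(0)\geq1$.
\end{proof}

\begin{theorem}\label{finite}
Let $G$ be a finitely generated abelian group and $H$ a finite abelian group. Then $T^H_\LL\succeq0$ for every list $\LL$ in $G$ if and only if one of the following holds:
\begin{enumerate}
\item $G$ is finite;
\item $\gcd(|G_t|,|H|)=1$ and $G$ has rank at most two;
\item $\gcd(|G_t|,|H|)=1$ and $|H|$ is a power of a prime.
\end{enumerate}
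\end{theorem}

\begin{proof}
If $G$ is finite, apply \eqref{loops} with $R=\emptyset$ and $T=E$. Assume from now on that $G$ is infinite.

Suppose that a prime $p$ divides both $|G_t|$ and $|H|$. Then $G$ has a direct summand $\ZZ\oplus\ZZ_{p^j}$ with $j\geq1$, and the complementary summand only multiplies $T^H_\LL$ by a positive constant. Let $P=|H_p|$, and let $\LL$ consist of $g_1=(0,1)$ and $g_2=(P,1)$ in $\ZZ\oplus\ZZ_{p^j}$. The groups $G_\emptyset$, $G_{\{1\}}$, $G_{\{2\}}$ and $G_{\{1,2\}}$ are cyclic of orders $p^j$, $1$, $p^jP$ and $P$. Hence
\[
T^H_\LL(x,y)=|H[p^j]|\,(x-1)+(x-1)(y-1)+Py ,
\]
and the constant term $1-|H[p^j]|$ is negative.

Suppose that $\gcd(|G_t|,|H|)=1$. Projecting a list to $G/G_t$ changes neither its matroid nor $(G_A)_p$ for any $p$ dividing $|H|$. So we may assume that $G=\ZZ^d$. Positivity then follows from Proposition \ref{ranktwo} if $d\leq2$, and from Corollary \ref{chain} if $|H|$ is a power of a prime. In the remaining case it fails by Example \ref{six}.
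\end{proof}

When $H$ is infinite and the condition of Theorem \ref{main} fails, we have not determined the least rank in which a negative coefficient appears.

\section{Pseudo-arithmetic matroids}\label{pseudosec}

In this last section the matroid need not be representable. A \emph{pseudo-arithmetic matroid} \cite{BM} is a matroid $\MM$ with a function $m:2^E\to\RR$ such that
\[
\rho(R,S):=(-1)^{|T|}\sum_{A\in[R,S]}(-1)^{|S|-|A|}m(A)\geq0
\]
for each molecule $[R,S]=[R,R\cup F\cup T]$. If $R$ is independent, then by \cite[Lemma 4.3]{BM}
\begin{equation}\label{BMlemma}
\sum_{A\in[R,S]}m(A)(x-1)^{\rk(S)-\rk(A)}(y-1)^{|A|-\rk(A)}
=\sum_{K\subseteq F,\,L\subseteq T}\rho(R\cup L,S\setminus K)\,x^{|K|}y^{|L|},
\end{equation}
which has nonnegative coefficients. Delucchi and Moci \cite{DeM} showed that a product of two pseudo-arithmetic multiplicities on $\MM$ is again pseudo-arithmetic. We show that the coefficients also stay nonnegative when $m$ is multiplied by certain factors that are not pseudo-arithmetic.

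\begin{theorem}\label{pseudo}
Let $(\MM,m)$ be a pseudo-arithmetic matroid on $E$, with rank function $\rk$. Let $q$ be a power of a prime $p$, and let $H$ be a finite abelian group with $qH=0$. Let $(g_e)_{e\in E}$ be a list in $\ZZ^d$ such that each circuit $C$ of $\MM$ supports a relation $\sum_{e\in C}c_eg_e\in q\ZZ^d$, with integer coefficients not all divisible by $p$. Put
\[
w(A):=|\FF_H(A)|\,\big/\,|H|^{|A|-\rk(A)}.
\]
Then
\[
\sum_{A\subseteq E}m(A)\,w(A)\,(x-1)^{\rk(E)-\rk(A)}(y-1)^{|A|-\rk(A)}\succeq0 .
\]
\end{theorem}

\begin{proof}
Form the $p$-tree of $\MM$ with respect to the vectors $g_e\in\OO^d$. Let $(R,S)$ be a leaf, with $S=R\cup F\cup T$ and $B=R\cup F$. By Lemma \ref{leaf}, and since $\OO/q\OO=\ZZ_q$, each $g_f$ with $f\in T$ is congruent modulo $q$ to an integer combination of the $g_e$, $e\in R$. So for $K\subseteq F$ and $L\subseteq T$, the groups $H^{R\cup K\cup L}$ and $H^{R\cup K}$ have the same image in $\ZZ^d\otimes H$. The set $R\cup K\cup L$ has nullity $|L|$ in $\MM$, and therefore
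\[
w(R\cup K\cup L)=|\FF_H(R\cup K)|=|\{\phi\in\FF_H(B):\supp\phi\subseteq R\cup K\}| .
\]
Thus the leaf contributes
\[
\sum_{\phi\in\FF_H(B)}\ \sum_{A\in[R\cup\supp\phi,\,S]}m(A)(x-1)^{\rk(S)-\rk(A)}(y-1)^{|A|-\rk(A)} .
\]
Each interval $[R\cup\supp\phi,S]$ is a molecule whose least element is independent. So each inner sum has nonnegative coefficients by \eqref{BMlemma}, and we conclude by \eqref{partition}.
\end{proof}

Taking $H=0$ and all $g_e=0$, we recover the nonnegativity in \cite[Theorem 4.5]{BM}. If $\MM=\MM_\LL$, then $w=m_H$. If $q=p$ and $H=\ZZ_p^k$, then
\[
w(A)=p^{k(\rk(A)-\rk'(A))},
\]
where $\rk'$ can be the rank function of any matroid that is representable over $\ZZ_p$ and in which every dependent set of $\MM$ is dependent.

\end{document}
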